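\documentclass{amsart}

\usepackage{hyperref}
\usepackage{mathtools}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\slr}{{\SL(2,\R)}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An exact identity on wind-tree models]{An exact identity for periodic trajectories on wind-tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C83, 37C35; 32G15, 30F60, 58J50}
\keywords{Billiards, Translation surfaces, Periodic orbits, McShane identity, Effective conductivity, Counting problem, Critical exponent}

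\begin{abstract}
We prove an identity of McShane type for every translation surface with a non-isotrivial elliptic factor: the imaginary part of the period of the elliptic curve is a sum of moduli of flat cylinders. On every periodic wind-tree table with a mirror symmetry, it expresses the effective conductivity of the table exactly as a sum over families of periodic billiard trajectories. The terms of one such sum are the bad cylinders, which contribute to the error in the counting problem. We show, with no assumption on the side lengths, that their growth exponent is smaller than $2$ and at least $2/(1+\lambda)$, where $\lambda$ is the diffusion rate. For Veech tables we obtain explicit bounds on both sides.
\end{abstract}

\maketitle

\section{Introduction}

A periodic wind-tree model is a billiard in the plane with a copy of a fixed obstacle at each point of $\Z^2$. In this paper the obstacle $O$ is a closed polygonal disc contained in $(-1/2,1/2)^2$, with horizontal and vertical sides. We write $\Pi$ for the billiard and $P=\T^2\setminus\operatorname{int}O$ for its quotient by $\Z^2$. Four copies of $P$ unfold to a compact translation surface $X=X(\Pi)$. Its cylinders are the families of trajectories that are periodic modulo $\Z^2$.

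The model goes back to P.~and T.~Ehrenfest~\cite{EE} and, in the periodic case, to J.~Hardy and J.~Weber~\cite{HW}. For rectangular obstacles, A.~Avila and P.~Hubert~\cite{AH} proved recurrence, and V.~Delecroix, P.~Hubert and S.~Leli\`evre~\cite{DHL} showed that the diffusion rate is $2/3$. V.~Delecroix and A.~Zorich~\cite{DZ} computed this rate for generic obstacles symmetric in both axes.

Periodic trajectories on these tables were counted by A.~Pardo~\cite{Pa1}. They come from two kinds of cylinders. The \emph{good} ones form an $\slr$-equivariant family and produce the quadratic main term. The \emph{bad} ones are not equivariant, and there are $o(L^2)$ of them of length at most $L$. When $X$ is a Veech surface, Pardo~\cite{Pa2} improved this bound to $O(L^{2\delta})$, where $\delta<1$ is the critical exponent of an infinitely generated subgroup of the Veech group. The effective theory for finite surfaces, in \cite{Ve,BNRW} for Veech surfaces and in \cite{NRW} for almost every surface, concerns equivariant families.

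We show that bad cylinders, on Veech and non-Veech tables alike, obey an exact law.

\subsection{The identity}

Two integers are attached to a cylinder $C$ of $X$ with oriented core curve $\gamma_C$. The first, $h(\gamma_C)$, is the horizontal displacement of the trajectory over one period. For the second, let $b_0,\dots,b_n$ be the rows of the obstacles hit during one period, and put
\[w(\gamma_C)=\pm\sum_{j=0}^{n-1}(-1)^j(b_{j+1}-b_j).\]
If there is no collision, $w(\gamma_C)$ is plus or minus the vertical displacement. The signs are fixed in \S\ref{sect:factor}. We write $\ell(C)$ for the length of $\gamma_C$, and $\Mod(C)$ for the width of $C$ divided by $\ell(C)$.

The \emph{effective conductivity} of the table in the horizontal direction is
\[\sigma=\min_{u\in H^1(P)}\int_P|dx+du|^2,\]
where $H^1(P)$ is the Sobolev space. This is the conductivity of a plane perforated by insulating obstacles. Divided by $\Area(P)$, it is the diffusion constant of Brownian motion reflected on them.

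\begin{theo}\label{theo:windtree}
Suppose that the obstacle is symmetric in at least one coordinate axis. Then, for all coprime integers $p,q$,
\[\sum_{C}k_C^2\,\Mod(C)=\frac{4\sigma}{p^2+\sigma^2q^2},\]
where the sum is over the cylinders of $X(\Pi)$ such that $(h(\gamma_C),w(\gamma_C))=k_C\,(p,q)$ for some $k_C\in\Z$. In particular,
\begin{equation}\label{equa:sigma}
\sigma=\frac14\sum_{w(\gamma_C)=0}h(\gamma_C)^2\Mod(C),\qquad
\frac1\sigma=\frac14\sum_{h(\gamma_C)=0}w(\gamma_C)^2\Mod(C).
\end{equation}
\end{theo}

Thus periodic billiard trajectories determine how Brownian motion diffuses among the same obstacles. The non-zero terms of the last sum are exactly Pardo's bad cylinders for the class $h$. For an $a\times b$ rectangle, the horizontal and vertical cylinders alone give the elementary bounds
\[\sigma\geq 1-b,\qquad \frac1\sigma\geq 1-a+\frac a{1-b},\]
and the theorem says that the oblique ones make up the whole difference.

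Theorem~\ref{theo:windtree} is a case of a result on translation surfaces. An \emph{elliptic factor} of $X$ is a plane $F\subset H^1(X,\R)$, spanned by integer classes, that is invariant under the Hodge star of $gX$ for every $g\in\slr$. It is \emph{isotrivial} if the Hodge norm $\|\cdot\|_{gX}$ on $F$ does not depend on $g$. A single cylinder on which $F$ does not vanish rules this out (see \S\ref{sect:cylinders}).

\begin{theo}\label{theo:identity}
Let $X$ be any translation surface of genus at least two, let $F$ be a non-isotrivial elliptic factor, and let $f,\hat f\in F$ be linearly independent integer classes. Then
\begin{equation}\label{equa:identity}
\sum_{C:\ f(\gamma_C)=0}\hat f(\gamma_C)^2\,\Mod(C)=\frac{\langle f,\hat f\rangle^2}{\|f\|_X^2}.
\end{equation}
Moreover, for some $\kappa>0$, the sum has $O(L^{2-\kappa})$ non-zero terms with $\ell(C)\leq L$.
\end{theo}

Like the identity of G.~McShane~\cite{McS} for hyperbolic tori, \eqref{equa:identity} is a sum over simple closed geodesics that holds on each individual surface. Its closest relative in flat geometry that we know of is the formula of A.~Eskin, M.~Kontsevich and A.~Zorich~\cite{EKZ}, which relates the curvature of the Hodge bundle to cylinders after averaging over an orbit closure. The identity also produces cylinders in prescribed homology classes.

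\begin{coro}\label{coro:tori}
Let $E$ be a complex torus with a quadratic differential that has at least one pole, all poles being simple. Suppose that some cylinder of the flat metric is non-trivial in $H_1(E,\Z)$. Then every primitive class $\alpha\in H_1(E,\Z)$ is represented by cylinders, and their moduli add up to the inverse of the extremal length of $\alpha$.
\end{coro}

\subsection{Counting on every table}

Assume now that the obstacle is symmetric in both axes. As in \cite{Pa2}, let $N(\Pi,L)$, $N_{good}(X,L)$ and $N_{h\text{-}bad}(X,L)$ count periodic trajectories, good cylinders and bad cylinders of length at most $L$. Let $\lambda=\lambda(\Pi)$ be the positive Lyapunov exponent of the plane spanned by $h$ and $w$, that is, the horizontal diffusion rate. It equals $2/3$ for every rectangle~\cite{DHL}. It equals $(2m)!!/(2m+1)!!$ for almost every obstacle with $4m$ convex corners~\cite{DZ}.

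\begin{theo}\label{theo:counting}
For every such table there is $\kappa>0$ with
\[N(\Pi,L)=N_{good}(X,L)+O(L^{2-\kappa}),\]
and
\[\frac{2}{1+\lambda}\leq\limsup_{L\to\infty}\frac{\log N_{h\text{-}bad}(X,L)}{\log L}\leq2-\kappa.\]
\end{theo}

In particular, the power saving for bad cylinders cannot be uniform in the number of corners. We prove nothing new about the error in $N_{good}$ itself, and we do not improve the exponent $4/3$ in Veech's theorem.

\subsection{Explicit estimates}

For a Veech table, let $\delta=\delta_{bad}(\Pi)$ be the critical exponent of \cite{Pa2}. Let $\eta\in(0,1/4]$ be the spectral gap of the quotient of $\HH$ by the Veech group.

\begin{theo}\label{theo:Veech}
For every Veech wind-tree billiard,
\[\frac14\left(\eta+\frac14-\sqrt{\Bigl(\eta+\frac14\Bigr)^2-\eta\lambda}\right)\leq\delta(1-\delta)\leq\frac\lambda4.\]
Hence $\delta>0.788$ for every Veech table with rectangular obstacles, and $\delta<0.9441$ for squares of side $1/2$.
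\end{theo}

For the last table, the bound obtained in \cite{Pa2} was $0.9885$.

\subsection{Strategy of the proof}

Regard both sides of \eqref{equa:identity} as functions on the Teichm\"uller disc of $X$. The right side is a positive harmonic function $y$, and each term on the left is a multiple of a Poisson kernel. The claim is therefore that the Herglotz measure of $y$ is purely atomic, with atoms given by cylinders. Such representations of conductivities are classical in the theory of composites~\cite{GP}. Our task is to identify the measure.

The sum $S$ is at most $y$, because parallel cylinders are disjoint. In the other direction, a length--area argument gives $y-S=O(1/\sys)$, where $\sys$ is the length of the shortest saddle connection. The exponent is the crucial point. A modulus can be as large as $\sys^{-2}$, which is not uniformly integrable on large circles, whereas $\sys^{-1}$ is, by a theorem of A.~Eskin and H.~Masur~\cite{EMa}. So $y-S$ has no singular part. It has no absolutely continuous part either, because a small power of $y$ decays on circles. For this we multiply a power of $y$ by a power of the Margulis function of A.~Eskin, M.~Mirzakhani and A.~Mohammadi~\cite{EMM}, a standard way of combining a local contraction with recurrence.

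\subsection{Structure of the paper}

The tools are collected in \S\ref{sect:background}. The decay of circle averages is proved in \S\ref{sect:decay}, and Theorem~\ref{theo:identity} in \S\ref{sect:identity}. We apply it to wind-tree billiards in \S\ref{sect:windtree}. The Veech case is treated in \S\ref{sect:Veech}.

\section{Background}\label{sect:background}

\subsection{Translation surfaces}

Surfaces have genus at least two and no marked points, and $\Sigma$ is the set of cone points. Cylinders are maximal and are counted without orientation. Both sides of \eqref{equa:identity} are scale invariant, so in \S\S\ref{sect:background}--\ref{sect:identity} the area is $1$. The universal cover is $\mathrm{CAT}(0)$, and every non-contractible closed curve has length at least $\sys$.

The intersection form is $\langle f_1,f_2\rangle=\int f_1\wedge f_2$. The Hodge norm $\|f\|^2=\langle f,*f\rangle$ is the least Dirichlet energy of a closed form in the class $f$. We identify the cohomology and the cylinders of $gX$ with those of $X$.

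\subsection{The Teichm\"uller disc}\label{sect:disc}

Functions on $\slr$ that are left invariant under $\SO(2)$ are functions on the hyperbolic plane, with origin the identity $e$. With $g_t=\operatorname{diag}(e^t,e^{-t})$ and $r_\theta$ the rotation of angle $\theta$, their circle averages are
\[A_t\phi(g)=\frac1{2\pi}\int_0^{2\pi}\phi(g_tr_\theta g)\,d\theta.\]
The Poisson kernel of a direction $\xi\in\R\mathrm P^1$ is $P_\xi(g)=|u|^2/|gu|^2$, for any non-zero $u\in\xi$. By Herglotz's theorem, a positive harmonic function has the form $y=\int P_\xi\,d\nu(\xi)$ for a finite measure $\nu$. If $a_t$ contracts $\xi$ by $e^{-t}$ and expands $\xi^\perp$ by $e^t$, dominated convergence gives
\begin{equation}\label{equa:atom}
\nu(\{\xi\})=\lim_{t\to\infty}e^{-2t}y(a_t).
\end{equation}

\begin{lemm}\label{lemm:harmonic}
Let $F$ be an elliptic factor, and let $f,\hat f\in F$ be real classes with $D=\langle f,\hat f\rangle>0$. Then
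\begin{equation}\label{equa:y}
y(g)\coloneqq\frac{D^2}{\|f\|_{gX}^2}=\min_{s\in\R}\|\hat f-sf\|_{gX}^2
\end{equation}
is harmonic. It is constant if and only if $F$ is isotrivial.
\end{lemm}

\begin{proof}
Since $*f\in F$ and $\langle f,*f\rangle=\|f\|^2$, there is $s\in\R$ with
\begin{equation}\label{equa:star}
\hat f-sf=\frac D{\|f\|^2}\,{*f}.
\end{equation}
This class is orthogonal to $f$, which gives \eqref{equa:y}. The holomorphic class $f+i\,{*f}$ is proportional to $\hat f-\tau f$, where $\tau=s+iD/\|f\|^2$. Holomorphic classes vary holomorphically on the Teichm\"uller disc, so $\tau$ is holomorphic, and $y=D\Im\tau$. If $y$ is constant, so is $\tau$, and $\tau$ determines the Hodge norm on $F$. The converse is clear.
\end{proof}

\subsection{Cylinders}\label{sect:cylinders}

If $C$ has direction $\xi$, its modulus on $gX$ is
\[\Mod_g(C)=\Mod(C)P_\xi(g).\]
By the Cauchy--Schwarz inequality on each closed leaf, a closed form with period $k$ along $\gamma_C$ has energy at least $k^2\Mod(C)$ on $C$. Therefore a class that does not vanish on $\gamma_C$ has unbounded Hodge norm on the disc, and it cannot lie in an isotrivial factor.

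\subsection{Recurrence}

We use the following two results.

\begin{theo}[Eskin--Masur {\cite[Theorems 5.1 and 5.2]{EMa}}]\label{theo:EM}
For every $X$ and every $1\leq p<2$,
\[\sup_{t\geq0}\int_0^{2\pi}\sys(g_tr_\theta X)^{-p}\,d\theta<\infty.\]
In each stratum there is $\rho_0>0$ such that every surface has $O(\sys^{-9/8})$ saddle connections, hence $O(\sys^{-9/8})$ cylinders, of length at most $\rho_0$.
\end{theo}

\begin{theo}[Eskin--Mirzakhani--Mohammadi {\cite[Propositions 2.13 and 2.16]{EMM}}]\label{theo:EMM}
Let $Z$ be a proper closed $\slr$-invariant subset, possibly empty, of a connected component $\mathcal H$ of a stratum. There are $T,B>0$ and an $\SO(2)$-invariant function $u\colon\mathcal H\setminus Z\to[1,\infty)$ such that $A_Tu\leq u/4+B$, and such that the sublevel sets of $u$ have compact closure in $\mathcal H\setminus Z$.
\end{theo}

Indeed, by the second cited proposition $Z$ is a finite union of affine invariant submanifolds, and $u$ is the sum of the functions attached to them by the first.

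\section{Decay of circle averages}\label{sect:decay}

In this section and the next, $X$, $F$, $f$ and $\hat f$ are as in Theorem~\ref{theo:identity}. We choose the sign of $\hat f$ so that $D=\langle f,\hat f\rangle>0$, and define $y$ by \eqref{equa:y}.

\begin{prop}\label{prop:decay}
There are $b\in(0,1/2)$ and $\kappa_0>0$ such that
\[A_t(y^b)(e)=O(e^{-\kappa_0t}).\]
\end{prop}

The function $y^{1/2}$ is superharmonic, so the issue is to make the inequality uniformly strict. This can fail near isotrivial factors, and we first locate those.

\subsection{Limits of elliptic factors}

The \emph{degree} of an elliptic factor is $|\langle f_1,f_2\rangle|$, where $(f_1,f_2)$ is a basis of its integer classes. Let $d$ be the degree of $F$. For $x$ in the stratum, let $\iota(x)$ be the number of isotrivial elliptic factors of $x$ of degree $d$. When $x_n\to x$, we choose markings for which the marked surfaces converge, and use them to identify cohomology groups.

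\begin{lemm}\label{lemm:limits}
The function $\iota$ is finite, $\slr$-invariant and upper semicontinuous. If $g_nX\to x$, then along a subsequence the image of $F$ in $H^1(x,\R)$ is a fixed elliptic factor $F'$ of $x$. If $F'$ is isotrivial, then $\iota(x)>\iota(X)$.
\end{lemm}

\begin{proof}
The symplectic projection onto an elliptic factor of degree $d$ becomes integral after multiplication by $d$. It is also orthogonal for the Hodge inner product, because the factor and its symplectic complement are invariant under $*$. So it has norm one. Hodge norms vary continuously, hence only finitely many planes occur as elliptic factors of degree $d$ of marked surfaces close to $x$.

Let $x_n\to x$. After passing to a subsequence, the set of these factors of $x_n$ and the subset of isotrivial ones do not depend on $n$. For each $g$, the Hodge star of $gx_n$ converges to that of $gx$. So all these planes are elliptic factors of $x$, and the isotrivial ones stay isotrivial. This proves upper semicontinuity and the existence of $F'$. Invariance is clear.

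If $x_n=g_nX$, the argument gives $\iota(X)$ isotrivial factors of $x$. They are all different from $F'$, since $F$ is not isotrivial. The last assertion follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}

In the component of $X$, the set $Z=\{x:\iota(x)>\iota(X)\}$ is closed and invariant, and does not contain $X$. Take $u$, $T$ and $B$ from Theorem~\ref{theo:EMM}, and let $K$ be the closure of $\{u\leq4B\}$. Then $A_Tu\leq u/2$ outside $K$, and $A_Tu\leq(1+B)u$ everywhere.

Put $\psi=y^{1/2}$. By Jensen's inequality, $A_T\psi\leq\psi$. We claim that there is $c>0$ such that
\begin{equation}\label{equa:strict}
A_T\psi(g)\leq(1-c)\psi(g)\qquad\text{whenever }gX\in K.
\end{equation}
Otherwise there are $g_n$ with $g_nX\to x\in K$ and $A_T\psi(g_n)/\psi(g_n)\to1$. Along a subsequence, $F$ becomes a factor $F'$ of $x$, and $f/\|f\|_{g_nX}$ converges to a unit vector $f'\in F'$. The function $\psi'(g)=1/\|f'\|_{gx}$ satisfies $A_T\psi'(e)=\psi'(e)$, and its square is harmonic. This is equality in Jensen's inequality. So $\psi'^2$ is constant on a circle, hence everywhere. By Lemma~\ref{lemm:harmonic}, $F'$ is isotrivial. By Lemma~\ref{lemm:limits}, $x\in Z$, which contradicts $x\in K$.

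For $0<a<1$, set $W(g)=\psi(g)^{1-a}u(gX)^a$. H\"older's inequality and \eqref{equa:strict} give
\[A_TW\leq(A_T\psi)^{1-a}(A_Tu)^a\leq qW,\qquad q=\max\bigl\{2^{-a},(1-c)^{1-a}(1+B)^a\bigr\}.\]
Fix $a$ so small that $q<1$, and put $b=(1-a)/2$. Since $y^b\leq W$, we get $A_T^n(y^b)(e)\leq q^nW(e)$.

The operator $A_T^n$ is an average of operators $A_s$ with $s\leq nT$. The function $s\mapsto A_s(y^b)(e)$ is non-increasing, because $y^b$ is superharmonic. Hence $A_t(y^b)(e)\leq q^nW(e)$ for all $t\geq nT$.\qed

\section{The identity}\label{sect:identity}

Define
\[S(g)=\sum_{C:\ f(\gamma_C)=0}\hat f(\gamma_C)^2\Mod_g(C).\]
We have to show that $S=y$.

\subsection{Two inequalities}

\begin{prop}\label{prop:lower}
The function $S$ is harmonic, and $S\leq y$.
\end{prop}

\begin{proof}
Fix a direction $\xi$, and let $m_\xi$ be the contribution to $S(e)$ of the cylinders in that direction. They are disjoint, and every class $\hat f-sf$ has period $\hat f(\gamma_C)$ along each of them. By \eqref{equa:y} and \S\ref{sect:cylinders}, $y\geq m_\xi P_\xi$. By \eqref{equa:atom}, the Herglotz measure of $y$ has mass at least $m_\xi$ at $\xi$. Therefore $S=\sum_\xi m_\xi P_\xi$ is the Poisson integral of a smaller measure.
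\end{proof}

\begin{prop}\label{prop:upper}
There is a constant $c_1$, depending only on the genus, such that
\[y(g)\leq S(g)+\frac{c_1D^2}{\sys(gX)}\qquad\text{for all }g\in\slr.\]
\end{prop}

\begin{proof}
We may assume that $g=e$. Write $s=\sys(X)$.

Since $f$ is an integer class, its harmonic representative is $d\varphi$ for a map $\varphi\colon X\to\R/\Z$. A regular level set of $\varphi$ is a finite union of simple closed curves $\gamma$. We orient them so that $*d\varphi$ is positive on them. The regular level sets are homologous, so by the coarea formula the integral of $*d\varphi$ over each of them is $\|f\|^2$. We have $f(\gamma)=0$, and so \eqref{equa:star} gives
\begin{equation}\label{equa:levels}
\hat f(\gamma)>0,\qquad\sum_{\gamma\subset\varphi^{-1}(t)}\hat f(\gamma)=D.
\end{equation}
In particular each $\gamma$ is non-contractible, and $\hat f(\gamma)\leq D$.

Let $r>0$. Define $\rho\colon X\to\R_+$ as the pointwise maximum of the following functions:
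\begin{enumerate}
\item the constant $D/r$;
\item $D/s$ times the indicator function of $\{x:d(x,\Sigma)<r\}$;
\item $|\hat f(\gamma_C)|/\ell(C)$ times the indicator function of $C$, for each cylinder with $f(\gamma_C)=0$ and $\ell(C)\leq r$.
\end{enumerate}
We claim that, if $\gamma$ is a component of a regular level set and $|\gamma|$ is its flat length, then
\begin{equation}\label{equa:admissible}
\rho(x)\geq\hat f(\gamma)/|\gamma|\qquad\text{for all }x\in\gamma.
\end{equation}
If $|\gamma|\geq r$, this follows from (1). If $d(x,\Sigma)<r$, it follows from (2), since $|\gamma|\geq s$.

Suppose that $|\gamma|<r\leq d(x,\Sigma)$. In the universal cover, the open ball of radius $r$ about a lift of $x$ is a Euclidean disc. It contains the lift of $\gamma$ starting at its centre. The segment joining the endpoints of this lift projects to a straight loop at $x$, homotopic to $\gamma$ and no longer than $\gamma$. Directions are globally defined on a translation surface, so the loop is a closed regular geodesic. It goes $j\geq1$ times around a cylinder $C\ni x$. Then $f(\gamma_C)=0$, $\ell(C)\leq r$ and
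\[\frac{|\hat f(\gamma_C)|}{\ell(C)}=\frac{\hat f(\gamma)}{j\ell(C)}\geq\frac{\hat f(\gamma)}{|\gamma|}.\]
So \eqref{equa:admissible} follows from (3).

By \eqref{equa:levels} and \eqref{equa:admissible}, the integral of $\rho$ over every regular level set is at least $D$. The coarea formula and the Cauchy--Schwarz inequality give
\[D\leq\int_X\rho\,|d\varphi|\leq\|\rho\|_{L^2}\|f\|,\]
that is, $y(e)\leq\int_X\rho^2$.

Every point at distance less than $r$ from $\Sigma$ is joined to a nearest cone point by a straight segment. So the area of the set in (2) is at most $r^2/2$ times the sum of the cone angles. A function in (3) has squared norm $\hat f(\gamma_C)^2\Mod(C)$. Bounding the square of the maximum by the sum of the squares, we get
\[y(e)\leq\frac{D^2}{r^2}+O\left(\frac{D^2r^2}{s^2}\right)+S(e).\]
Take $r=\sqrt s$.
\end{proof}

\subsection{Proof of the identity}

The function $R=y-S$ is harmonic and non-negative. Since $R\leq y$, Proposition~\ref{prop:decay} shows that $A_t(R^b)(e)\to0$. By Proposition~\ref{prop:upper} and Theorem~\ref{theo:EM}, $A_t(R^{3/2})(e)$ is bounded. Choose $\vartheta\in(0,1)$ with $\vartheta b+\frac32(1-\vartheta)=1$. The mean value property and H\"older's inequality give
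\[R(e)=A_tR(e)\leq\bigl(A_t(R^b)(e)\bigr)^{\vartheta}\bigl(A_t(R^{3/2})(e)\bigr)^{1-\vartheta}\longrightarrow0.\]
Hence $R(e)=0$, and $R$ vanishes identically by the minimum principle. This proves \eqref{equa:identity}.\qed

\subsection{Counting the terms}

We need a crude estimate for periods.

\begin{lemm}\label{lemm:period}
For every real class $\alpha$ and every cylinder $C$ of a translation surface,
\[|\alpha(\gamma_C)|\leq c_2\|\alpha\|\,\ell(C)/\sys,\]
where $c_2$ depends only on the genus.
\end{lemm}

\begin{proof}
Write $s=\sys$, and consider the ball of radius $s/16$ about a point $x$. If $d(x,\Sigma)\geq s/8$, it lies in the concentric embedded Euclidean disc of radius $s/8$. Otherwise it lies within distance $s/4$ of a cone point, and the cone of radius $s/2$ at that point is embedded.

In both cases the larger set is conformally the unit disc, and the ball lies in a concentric disc of radius at most some $r_0<1$ depending only on the genus. A primitive of the harmonic representative of $\alpha$ therefore has oscillation $O(\|\alpha\|)$ on the ball. Now cut $\gamma_C$ into $O(\ell(C)/s)$ arcs of length less than $s/16$.
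\end{proof}

Let $n(L)$ be the number of cylinders of $X$ with $f(\gamma_C)=0$, $\hat f(\gamma_C)\neq0$ and $\ell(C)\leq L$. Suppose that such a cylinder has length at most $\rho_0$ on $gX$. Applying Lemma~\ref{lemm:period} on $gX$ to the minimizing class in \eqref{equa:y}, whose period is a non-zero integer, we find that $y(g)/\sys(gX)^2$ is bounded below.

If $\ell(C)\leq\rho_0e^t/2$, then $C$ has length at most $\rho_0$ on $g_tr_\theta X$ for all $\theta$ in an interval of length $e^{-2t}$. Evaluating $y$ and $\sys$ along this circle, Theorem~\ref{theo:EM} gives
\begin{align*}
n(\rho_0e^t/2)&\ll e^{2t}\int_0^{2\pi}\sys^{-9/8}\left(\frac y{\sys^2}\right)^{b/4}d\theta\\
&\leq e^{2t}\left(\int_0^{2\pi}\sys^{-3/2-2b/3}\,d\theta\right)^{3/4}\left(\int_0^{2\pi}y^b\,d\theta\right)^{1/4}.
\end{align*}
Since $3/2+2b/3<2$, the first integral is bounded. By Proposition~\ref{prop:decay}, $n(L)=O(L^{2-\kappa_0/4})$. This completes the proof of Theorem~\ref{theo:identity}.\qed

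\begin{proof}[Proof of Corollary~\ref{coro:tori}]
Let $\pi\colon X\to E$ be the orientation double cover and $\jmath$ its deck involution. The cover is ramified over the poles, so $X$ has genus at least two. The plane $F=\pi^*H^1(E,\R)$ is an elliptic factor, since $\jmath$ is holomorphic on every $gX$. It is non-isotrivial by hypothesis.

If $\jmath$ preserves a cylinder of $X$, it reverses its core curve, and $F$ vanishes on that curve. So the cylinders of $X$ on which $F$ does not vanish come in disjoint pairs, and each pair is the preimage of one homologically non-trivial cylinder of $E$. The core curve of the latter is simple, hence primitive.

Let $(f_0,\hat f_0)$ be a basis of $H^1(E,\Z)$ with $f_0(\alpha)=0$ and $\hat f_0(\alpha)=1$. For the pulled back classes we have $|\langle f,\hat f\rangle|=2$ and $\|f\|^2=2\|f_0\|^2$. So \eqref{equa:identity} reads
\[2\sum_{[\gamma_C]=\pm\alpha}\Mod(C)=\frac2{\|f_0\|^2},\]
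the sum being over cylinders of $E$. Finally, $\|f_0\|^2$ is the extremal length of $\alpha$.
\end{proof}

\section{Wind-tree billiards}\label{sect:windtree}

\subsection{The elliptic factor}\label{sect:factor}

The surface $X$ consists of four copies of $P$, indexed by $(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$, with the form $\epsilon_1dx+i\epsilon_2dy$. Crossing a vertical side of the obstacle changes $\epsilon_1$, and crossing a horizontal side changes $\epsilon_2$.

Let $\beta$ be a closed form on $\T^2$ that is cohomologous to $dy$ and vanishes near $O$. Define
\[h=[dx],\qquad w=[\epsilon_1\epsilon_2\,\beta]\qquad\text{in }H^1(X,\R).\]
The integral of $\beta$ along a flight between two obstacles is the difference of their rows, and $\epsilon_1\epsilon_2$ changes at each collision. So $h$ and $w$ are the integer classes of the introduction. Each copy is oriented by $\epsilon_1\epsilon_2\,dx\wedge dy$, hence
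\[\langle h,w\rangle=4.\]

\begin{lemm}\label{lemm:factor}
If $O$ is symmetric in a coordinate axis, then $F=\R h\oplus\R w$ is a non-isotrivial elliptic factor. The classes $h$ and $w$ are orthogonal on $X$, with $\|h\|^2=4\sigma$ and $\|w\|^2=4/\sigma$.
\end{lemm}

\begin{proof}
The involution $\jmath$ that changes both signs has derivative $-\mathrm{id}$. The quotient $Y=X/\jmath$ is the double of $P$, so it has genus two, and $h$ and $w$ come from $Y$.

The symmetry $x\mapsto-x$ together with a change of $\epsilon_1$, or $y\mapsto-y$ together with a change of $\epsilon_2$, is a translation automorphism $\varsigma$ of $X$. On $Y$ it exchanges the two sheets. Its fixed points there are the two points where the axis meets $\partial O$. By the Riemann--Hurwitz formula, both eigenspaces of $\varsigma$ in $H^1(Y,\R)$ have dimension two.

In the first case $\varsigma$ multiplies both $h$ and $w$ by $-1$, and in the second it fixes both. So $F$ is the pullback of an eigenspace. Since $\jmath$ and $\varsigma$ are holomorphic on every $gX$, the plane $F$ is an elliptic factor. The line $y=1/2$ gives a cylinder with $h=\pm1$, so $F$ is not isotrivial.

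Changing only one sign is an isometry of $X$ that fixes $h$ and sends $w$ to $-w$. Thus $h\perp w$, and the harmonic representative of $h$ is invariant under these isometries. It is therefore the pullback of the form $dx+du$ of least energy on $P$, and $\|h\|^2=4\sigma$. By \eqref{equa:y}, $\|w\|^2=16/\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:windtree}]
Choose integers $p',q'$ with $pp'+qq'=1$, and put
\[f=qh-pw,\qquad\hat f=p'h+q'w.\]
Then $f(\gamma_C)=0$ exactly when $(h(\gamma_C),w(\gamma_C))=k_C(p,q)$ for an integer $k_C$, and in that case $\hat f(\gamma_C)=k_C$. Moreover, $\langle f,\hat f\rangle=4$ and $\|f\|^2=4\sigma q^2+4p^2/\sigma$. Apply Theorem~\ref{theo:identity}.
\end{proof}

\subsection{Bad cylinders}

Suppose that $O$ is symmetric in both axes. Then $F$ is the plane $F^{(h)}$ of \cite{Pa1,Pa2}, and a cylinder is $h$-bad when $h(\gamma_C)=0\neq w(\gamma_C)$. Exchanging the coordinates gives the $v$-bad cylinders. By \cite[\S2.4]{Pa2},
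\[0\leq N(\Pi,L)-N_{good}(X,L)\leq N_{h\text{-}bad}(X,L)+N_{v\text{-}bad}(X,L).\]
So both upper bounds in Theorem~\ref{theo:counting} follow from Theorem~\ref{theo:identity}. For the lower bound we use the identity itself, together with the following fact.

\begin{lemm}\label{lemm:bounded}
The integers $w(\gamma_C)$ are bounded on the $h$-bad cylinders.
\end{lemm}

\begin{proof}
Take for $\varsigma$ the automorphism that fixes $h$ and $w$. A generic closed leaf of $C$ is disjoint from its image under $\jmath$, so it maps bijectively onto a simple closed leaf $\gamma$ of $Y$. The parallel leaf $\varsigma\gamma$ is equal to $\gamma$ or disjoint from it.

The class $[\gamma]+[\varsigma\gamma]$ is $\varsigma$-invariant and is annihilated by $h$. It is therefore $j$ times a primitive class $\gamma_0\in H_1(Y,\Z)$ that does not depend on $C$. An oriented multicurve in the class $j\gamma_0$ has at least $|j|$ components, so $|j|\leq2$. Hence $|w(\gamma_C)|\leq|w(\gamma_0)|$.
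\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:counting}]
Let $y(g)=16/\|h\|^2_{gX}$. We have shown that
\[y=\sum_{C\ h\text{-bad}}m_CP_{\xi_C},\qquad m_C=w(\gamma_C)^2\Mod(C),\]
where $\xi_C$ is the direction of $C$. By Lemma~\ref{lemm:bounded}, $m_C\ll\ell(C)^{-2}$. A direct integration gives $A_t(P_\xi^{1/2})(e)\ll(1+t)e^{-t}$, and $A_tP_\xi(e)=1$.

Suppose that $N_{h\text{-}bad}(X,L)=O(L^\alpha)$ with $1<\alpha<2$. We use subadditivity of the square root for the short cylinders and Jensen's inequality for the long ones. For every $L\geq1$,
\begin{align*}
A_t(y^{1/2})(e)&\ll(1+t)e^{-t}\sum_{\ell(C)\leq L}m_C^{1/2}+\Bigl(\sum_{\ell(C)>L}m_C\Bigr)^{1/2}\\
&\ll(1+t)e^{-t}L^{\alpha-1}+L^{\alpha/2-1}.
\end{align*}
With $L=e^{2t/\alpha}$, this is $O\bigl((1+t)e^{-t(2-\alpha)/\alpha}\bigr)$.

On the other hand, by the Oseledets theorem of J.~Chaika and A.~Eskin~\cite{CE}, which holds for every surface, we have $\limsup_t\frac1t\log\|h\|_{g_tr_\theta X}\leq\lambda$ for almost every $\theta$. So for every $\varepsilon>0$ and all large $t$,
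\[A_t(y^{1/2})(e)\geq e^{-(\lambda+\varepsilon)t}.\]
It follows that $(2-\alpha)/\alpha\leq\lambda$, that is, $\alpha\geq2/(1+\lambda)$. Since $\lambda<1$ by G.~Forni's theorem~\cite{Fo}, we have $2/(1+\lambda)>1$, and the restriction to $\alpha>1$ loses nothing.
\end{proof}

\section{Explicit estimates for Veech tables}\label{sect:Veech}

Let $\Gamma$ be the Veech group, with the conventions of \cite{Pa2}, and let $N$ be the kernel of its action on $F$. By \cite[\S\S4.2 and 5.2]{Pa2}, $\delta\in(1/2,1)$ is the critical exponent of $N$, and $\lambda_0=\delta(1-\delta)$ is the bottom of the spectrum of $\HH/N$.

The period map $\tau\colon\HH\to\HH$ of Lemma~\ref{lemm:harmonic} is holomorphic and equivariant, so it descends to $\HH/N$. Let $\Lambda$ be the squared norm of its derivative for the hyperbolic metrics. This is a function on $\HH/\Gamma$. It satisfies $0\leq\Lambda\leq1$ by the Schwarz--Pick lemma, and its mean is $\lambda$ by the Kontsevich--Forni formula~\cite{Fo,EKZ}. We give $\HH/\Gamma$ total mass one and scale the measure on $\HH/N$ accordingly.

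\subsection{Upper bound for $\lambda_0$}

For $\phi\in C_c^\infty(\HH)$ and $a\in\SL(F)$, put $u_a=\phi\circ a^{-1}\circ\tau$, a function on $\HH/N$. Since $\tau$ is conformal,
\[|\nabla u_a|^2=\Lambda\cdot|\nabla\phi|^2\circ a^{-1}\circ\tau.\]
Integrate over $\HH/N$, and over $a$ in a fundamental domain for the image of $\Gamma$. Unfolding replaces this by an integral over $(\HH/\Gamma)\times\SL(F)$. For a suitable Haar measure we obtain
\[\iint u_a^2=\|\phi\|_2^2,\qquad\iint|\nabla u_a|^2=\lambda\|\nabla\phi\|_2^2.\]
So $u_a$ is in the Sobolev space of the complete surface $\HH/N$ for almost every $a$, and $\lambda_0\|\phi\|_2^2\leq\lambda\|\nabla\phi\|_2^2$. The bottom of the spectrum of $\HH$ is $1/4$, hence $\lambda_0\leq\lambda/4$.

\subsection{Lower bound for $\lambda_0$}

Put $V=\Lambda/4$. The positive function $(\Im\tau)^{1/2}$ on $\HH/N$ solves $-\Delta\psi=V\psi$. The ground state substitution then gives the Hardy inequality
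\[\int|\nabla u|^2\geq\int Vu^2,\qquad u\in C_c^\infty(\HH/N).\]

As in the work of R.~Brooks~\cite{Br} and of T.~Roblin and S.~Tapie~\cite{RT}, we push $u$ down to the base. Let $U$ be the function on $\HH/\Gamma$ whose square is the sum of $u^2$ over the fibre, and let $\bar U$ be its mean. Then
\[\int|\nabla u|^2\geq\int|\nabla U|^2\geq\eta\bigl(\|U\|_2^2-\bar U^2\bigr).\]
Adding the two inequalities,
\begin{equation}\label{equa:sum}
2\int|\nabla u|^2\geq\eta\bigl(\|U\|_2^2-\bar U^2\bigr)+\int VU^2.
\end{equation}

Let $\mu$ be the smaller root of $\mu^2-(\eta+1/4)\mu+\eta\lambda/4$. Since $0<\lambda<1$, we have $0<\mu<\eta$. The function $V$ takes values in $[0,1/4]$ and has mean $\lambda/4$, so by convexity
\[\int\frac1{\eta-\mu+V}\leq\frac{1-\lambda}{\eta-\mu}+\frac\lambda{\eta-\mu+1/4}=\frac1\eta.\]
The Cauchy--Schwarz inequality now gives $\eta\bar U^2\leq\int(\eta-\mu+V)U^2$. The right side of \eqref{equa:sum} is therefore at least $\mu\|U\|_2^2=\mu\|u\|_2^2$. Thus $\lambda_0\geq\mu/2$, which is the lower bound in Theorem~\ref{theo:Veech}.

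\subsection{Numerical values}

For rectangles, $\lambda=2/3$, so
\[\delta\geq\tfrac12\bigl(1+1/\sqrt3\bigr)>0.788.\]
For squares of side $1/2$, the Veech group is a congruence group of level two and $\eta=1/4$ (see \cite[\S5.1]{Pa2}). Then $\delta(1-\delta)\geq(1-1/\sqrt3)/8>0.05283$, which gives $\delta<0.9441$. This completes the proof of Theorem~\ref{theo:Veech}.\qed

\end{document}
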